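\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{propintro}[theointro]{Proposition}
\theoremstyle{remark}
\newtheorem{rmkintro}[theointro]{Remark}
\numberwithin{equation}{section}

\def\Aut{\mathrm{Aut}}
\def\Vol{\mathrm{Vol}}
\def\tr{\operatorname{tr}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\Lie{\mathsf{L}}
\def\delb{\overline\partial}
\def\g{\mathfrak{g}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\om{\omega}
\def\ep{\varepsilon}

\begin{document}

\title[The modified K-energy on deformations]{A short proof of the lower bound for the modified K-energy on deformations of extremal manifolds}
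\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke and Tipler proved that the modified K-energy is bounded from below on the small polarized deformations of an extremal manifold that keep the extremal symmetry. We give a short proof, in which the bound is read off from the K\"ahler potential of the Siegel disc. It uses no test configuration, geometric invariant theory, \L ojasiewicz inequality or weak geodesic, and it constructs no extremal metric. As an application, one of the two hypotheses of the theorem is shown to follow from the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a compact complex manifold $X$. A K\"ahler metric of constant scalar curvature (CSCK) in $c_1(L)$ minimizes Mabuchi's K-energy. This can be proved by quantization \cite{Don05,cs,li} or by convexity along weak geodesics \cite{bb}. Calabi's extremal metrics have the same property \cite{st} for the modified K-energy of \cite{gu,si}. This functional depends on a compact connected group $G\subset\Aut(X,L)$, and we denote it by $E^G$.

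A small deformation of an extremal manifold need not be extremal, but the lower bound on the energy survives. For CSCK metrics this is due to Sz\'ekelyhidi \cite{sz} and Chen \cite{ch2}, with a simplification by Tosatti \cite{to}. For extremal metrics it is the main theorem of Clarke and Tipler \cite{ct}. The conclusion is stronger than semistability: Tian and Zhang \cite{tz} give a K-semistable surface whose K-energy has no lower bound.

Our purpose is to prove this theorem more simply. A \emph{polarized deformation} $\cL\to\cX\to\cB$ is a proper holomorphic submersion of complex manifolds $\cX\to\cB$, with a holomorphic line bundle whose restriction $L_t$ to each fibre $X_t$ is ample. It is \emph{$G$-invariant} if $G$ acts on $\cL\to\cX$ by automorphisms preserving each $X_t$. We write $\g$ for the Lie algebra of $G$, $J_t$ for the complex structure of $X_t$, and $V_t^K$ for the extremal vector field of $(X_t,L_t)$ relative to a compact group $K$.

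\begin{theointro}\label{theo:main}
Let $\cL\to\cX\to\cB$ be a $G$-invariant polarized deformation, with $G$ compact and connected. Suppose that $c_1(L_{t_0})$ contains an extremal metric, and that
\begin{itemize}
\item[(1)] $J_{t_0}V_{t_0}^{G^m_{t_0}}\in\g$ for a maximal compact connected subgroup $G^m_{t_0}\supset G$ of $\Aut(X_{t_0},L_{t_0})$.
\end{itemize}
Then for every $t$ close to $t_0$, the functional $E^G$ of $(X_t,L_t)$ is bounded from below. So is $E^{G^m_t}$, for any maximal compact connected subgroup $G^m_t\supset G$ of $\Aut(X_t,L_t)$ such that
\begin{itemize}
\item[(2)] $J_tV_t^{G^m_t}\in\g$.
\end{itemize}
\end{theointro}

\begin{rmkintro}
The last assertion is the theorem of \cite{ct}. We show in Section~\ref{sec:ap} that (2) holds automatically.
\end{rmkintro}

The proofs in \cite{sz,to,ct} start from a finite dimensional slice of the space of complex structures. Geometric invariant theory degenerates $X_t$ to a polystable point of the slice. An extremal metric is then constructed at that point, which is delicate (see \cite[Theorem A.1]{or}). Next, the degeneration is made into a smooth test configuration, along which the energy is estimated. Finally one applies Chen's inequality \cite{ch}, whose extremal version comes either from the convergence of quantized distances and gradients \cite{cs,ct} or from weak geodesics \cite{bb,la2}.

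We keep the slice and dispense with the degeneration and its limit. An ordinary differential equation on the slice gives the following.

\begin{propintro}\label{prop:path}
Assume (1). For $t$ close to $t_0$, there is a path $(\psi_s)_{s\geq0}$ of $G$-invariant K\"ahler potentials of class $C^4$ on $(X_t,L_t)$ such that
$$
\inf_s E^G(\psi_s)>-\infty,\qquad
\int_0^\infty\|S^G(\psi_s)\|_\infty^2\,ds<\infty,\qquad
\|\psi_s\|_\infty\leq C(1+\sqrt s).
$$
\end{propintro}

Here $S^G$ is the reduced scalar curvature. The key point is that along the path the energy equals, up to a constant and a higher order term, the explicit function
$$
\rho(\mu)=-\int\log\det(1-\mu\bar\mu)\,dv
$$
of the Beltrami form $\mu$. Since $\rho$ has a strict minimum at $0$, this one identity both keeps the path in the slice and bounds its energy. To conclude, a crude form of Chen's inequality is enough, and it has a direct proof.

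\begin{propintro}\label{prop:ineq}
Let $(X,L)$ be any polarized manifold and $G\subset\Aut(X,L)$ a compact connected group. All $G$-invariant K\"ahler potentials $\phi_0,\phi_1$ of class $C^4$ satisfy
$$
E^G(\phi_1)\geq E^G(\phi_0)-\Vol(X)\,\|\phi_1-\phi_0\|_\infty\,\|S^G(\phi_0)\|_\infty .
$$
\end{propintro}

Several ideas are borrowed. The slice is a variant of those of Kuranishi \cite{ku}, Fujiki--Schumacher \cite{fs} and Sz\'ekelyhidi \cite{sz}; we construct it in full. Our differential equation is a version of the reduced Calabi flow of Chen and Sun \cite{cs2}, who control such flows by the \L ojasiewicz inequality (see also \cite{or,lam}). The use of an invariant potential as an energy along complex orbits is modelled on Kempf and Ness \cite{kn}. The proof of Proposition~\ref{prop:ineq} adapts the method of \cite{Don05,cs,li}, with weights on eigenspaces as in \cite{bwn,la1}. The way the two propositions combine is taken from \cite{ch2,to}. What appears to be new is the use of $\rho$ to avoid any study of the limit of the path.

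\subsection{Plan of the paper}
Section~\ref{sec:back} recalls some classical facts and relates $\rho$ to the scalar curvature. Proposition~\ref{prop:ineq} is proved in Section~\ref{sec:quant}, and the slice is built in Section~\ref{sec:slice}. Section~\ref{sec:proof} contains the proofs of Proposition~\ref{prop:path} and Theorem~\ref{theo:main}. Section~\ref{sec:ap} removes hypothesis (2).

\section{Extremal metrics and the Siegel potential}\label{sec:back}

\subsection{Conventions}
We put $d^c\phi=-d\phi\circ J$, so that $dd^c=2i\partial\delb$, and take K\"ahler forms $\om_\phi=\om+dd^c\phi$ in $2\pi c_1(L)$. We write $n=\dim_\C X$, $dv_\phi=\om_\phi^n/n!$, and $S(\phi)$ for the Riemannian scalar curvature. Other conventions only multiply the energy by a positive constant.

A real function $h$ is a hamiltonian of the field $\xi_h$ defined by $\iota_{\xi_h}\om=-dh$; thus $\xi_h=J\nabla h$. It is a \emph{Killing potential} if $\xi_h$ preserves $J$. Constants are included. Denoting Lie derivatives by $\Lie$, we have on any K\"ahler manifold
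\begin{equation}\label{eq:lie}
\Lie_{\nabla h}\om=dd^ch,\qquad \Lie_{\nabla h}J=-J\,\Lie_{\xi_h}J .
\end{equation}
The second identity is the vanishing of the Nijenhuis tensor.

\subsection{Modified K-energy}\label{sec:modified}
Let $\om$ be $G$-invariant and let $\cH^G$ be the space of invariant K\"ahler potentials. For $\phi\in\cH^G$, let $\theta_\phi$ be the $L^2(dv_\phi)$-projection of $S(\phi)$ onto the space of $\om_\phi$-hamiltonians of elements of $\g$. The reduced scalar curvature and, up to a constant, the modified K-energy are defined by
$$
S^G(\phi)=S(\phi)-\theta_\phi,\qquad dE^G_\phi(\dot\phi)=-\int_X\dot\phi\,S^G(\phi)\,dv_\phi .
$$
The extremal vector field $V=V^G$ is the $\om_\phi$-gradient of $\theta_\phi$. It is independent of $\phi$ (see \cite{fm} and \cite[Section 4.13]{gbook}). Hence
\begin{equation}\label{eq:theta}
\theta_\phi=\theta_0+d^c\phi(JV)=\theta_0+V\phi,
\end{equation}
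both sides being $\om_\phi$-hamiltonians of $JV$ with the same integral. These definitions and formulas extend by continuity to potentials of class $C^4$.

If $S^G(0)=0$, the linearization of $S^G$ at $0$ is a negative multiple of the Lichnerowicz operator. This operator is self-adjoint and elliptic of order four, and its kernel on invariant functions consists of the invariant Killing potentials \cite{ls,gbook}.

\subsection{The Siegel potential}
Fix a compact K\"ahler manifold $(M,J_0,\om)$ with volume form $dv$. Types, norms and adjoints refer to this structure. A small form $\mu\in\Omega^{0,1}(T^{1,0})$ defines an almost complex structure $J(\mu)$, whose $(0,1)$-vectors are the $v+\mu v$ with $v\in T^{0,1}$. It is integrable when $\delb\mu+\frac12[\mu,\mu]=0$. It is compatible with $\om$ when the $(0,2)$-form
$$
A\mu(v,w)=\om(v+\mu v,w+\mu w)=\om(\mu v,w)+\om(v,\mu w)
$$
vanishes. For a $(0,1)$-form $\beta$, define the $(1,0)$-field $\beta^\sharp$ by $\iota_{\beta^\sharp}\om=\beta$. As $\om$ is parallel, $A\delb\beta^\sharp=\delb\beta$. For a complex function $f$, put $\cD f=\delb(\delb f)^\sharp$.

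The space of compatible almost complex structures has the complex structure $\dot J\mapsto J\dot J$, for which $\mu\in\ker A$ is a holomorphic chart, and the K\"ahler form
$$
\Omega_J(\dot J_1,\dot J_2)=\frac12\int_M\tr(J\dot J_1\dot J_2)\,dv .
$$
In this chart,
$$
\Omega=dd^c\rho,\qquad
\rho(\mu)=-\int_M\log\det(1-\mu\bar\mu)\,dv=\|\mu\|_{L^2}^2+O(\|\mu\|_\infty^4).
$$
Indeed, at each point of $M$ the integrands of $\Omega$ and $dd^c\rho$ are $Sp(2n,\R)$-invariant forms on the Siegel disc, and they agree at the origin.

Let $S(J)$ be the hermitian scalar curvature of $(J,\om)$. It is a smooth function of the $2$-jet of $J$, normalized to equal the Riemannian scalar curvature when $J$ is integrable.

\begin{theorem}[Fujiki \cite{fuj}, Donaldson \cite{Don97}]\label{theo:FD}
For every real function $h$ and every path $J_s$ of compatible almost complex structures,
$$
\frac{d}{ds}\int_M h\,S(J_s)\,dv=\Omega(\dot J_s,\Lie_{\xi_h}J_s).
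$$
\end{theorem}

\begin{lemma}\label{lem:rho}
Let $\mu$ be a small form of class $C^2$ with $A\mu=0$.
\begin{itemize}
\item[(a)] If $\cD^*\mu=0$, the derivative of $S$ at $J_0$ in the direction $\mu$ vanishes.
\item[(b)] If $h$ is a Killing potential of $(J_0,\om)$, then
$$
\int_M h\,\big(S(J(\mu))-S(J_0)\big)\,dv=-d\rho_\mu(i\,\Lie_{\xi_h}\mu).
$$
\end{itemize}
\end{lemma}

\begin{proof}
For any real $h$, the tangent vector $\Lie_{\xi_h}J_0$ reads $\cD h$ in the chart. At $J_0$, the form $\Omega$ is a multiple of the imaginary part of the $L^2$ product. So (a) follows from Theorem~\ref{theo:FD}.

In (b) we may assume by density that $\mu$ is smooth. The flow of $\xi_h$ fixes $J_0$. It therefore acts complex linearly on the chart, with generator $Y(\mu)=\Lie_{\xi_h}\mu$, and preserves $\rho$. Cartan's formula gives $\Omega(\cdot,Y)=d(d^c\rho(Y))$. By Theorem~\ref{theo:FD}, the two sides of (b) have the same differential, and both vanish at $\mu=0$.
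\end{proof}

\section{An inequality on $\cH^G$ by quantization}\label{sec:quant}

In this section we prove Proposition~\ref{prop:ineq}.

\subsection{Bergman functions and weights}
Give $L$ a hermitian metric of curvature $\om$. For $\sigma\in H^0(X,L^k)$, put $|\sigma|^2_\phi=|\sigma|^2e^{-2k\phi}$ and $\|\sigma\|^2_\phi=\int_X|\sigma|^2_\phi\,dv_\phi$. Let $\ep_k=(2\pi/k)^n$.

\begin{theorem}[{\cite{cat,zel,lu}; see \cite[Section 4.1]{mm}}]\label{theo:berg}
If $(e_j)$ is an orthonormal basis for $\|\cdot\|_\phi$, then
$$
B_k(\phi):=\ep_k\sum_j|e_j|_\phi^2=1+\frac{S(\phi)}{4k}+O(k^{-2})
$$
in $C^2$, uniformly for $\phi$ in a $C^\infty$-compact set of K\"ahler potentials. In particular, $\ep_k\dim H^0(X,L^k)\to\Vol(X)$.
\end{theorem}

For $\phi\in\cH^G$, let $\nabla$ be the Chern connection of $|\cdot|_\phi$, and consider Kostant's operator on holomorphic sections,
$$
T\sigma=\theta_\phi\sigma+k^{-1}\nabla_V\sigma=\theta_\phi\sigma-ik^{-1}\nabla_{JV}\sigma .
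$$
In a local frame where $|\sigma|^2_\phi=|f|^2e^{-2k\varphi}$, it reads
$$
f\mapsto k^{-1}V^{1,0}f+(\theta_\phi-2V^{1,0}\varphi)f .
$$
The last coefficient is holomorphic because $\iota_V\om_\phi=d^c\theta_\phi$. It is independent of $\phi$ by \eqref{eq:theta}, since $2V^{1,0}\phi=V\phi$ for invariant $\phi$. So $T$ is a fixed endomorphism of $H^0(X,L^k)$. It is self-adjoint for every $\|\cdot\|_\phi$, because $JV$ preserves $dv_\phi$. If $T\sigma=a\sigma$, then
\begin{equation}\label{eq:weight}
a\,|\sigma|^2_\phi=\theta_\phi|\sigma|_\phi^2+\frac1{2k}V\big(|\sigma|^2_\phi\big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ineq}}
By density we may assume that $\phi_0$ and $\phi_1$ are smooth. Choose a basis $(\sigma_j)$ with $T\sigma_j=a_j\sigma_j$ that is orthonormal for $\phi_0$ and orthogonal for $\phi_1$. Write $\|\sigma_j\|^2_{\phi_1}=e^{-2k\lambda_j}$. Comparing the two integrals gives
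\begin{equation}\label{eq:lambda}
|\lambda_j|\leq\|\phi_1-\phi_0\|_\infty+O(k^{-1}).
\end{equation}
Here and below the errors are uniform in $j$. Let $I$ be the Monge--Amp\`ere energy, defined by $dI_\phi(\dot\phi)=\int_X\dot\phi\,dv_\phi$. Put $\delta I=I(\phi_1)-I(\phi_0)$ and $\delta E=E^G(\phi_1)-E^G(\phi_0)$.

We first compute $\delta E$. Let $N_a(\phi)$ be the Gram matrix for $\|\cdot\|_\phi$ of those $\sigma_j$ with $a_j=a$, and set
$$
\Lambda(\phi)=-\ep_k\sum_a\Big(1-\frac a{4k}\Big)\log\det N_a(\phi).
$$
If $(e_j)$ is orthonormal for $\phi$ and $Te_j=a_je_j$, then \eqref{eq:weight} and Theorem~\ref{theo:berg} give
$$
\ep_k\sum_j\Big(1-\frac{a_j}{4k}\Big)|e_j|_\phi^2
=B_k-\frac{\theta_\phi B_k}{4k}-\frac{VB_k}{8k^2}
=1+\frac{S^G(\phi)}{4k}+O(k^{-2}).
$$
The variation of $dv_\phi$ is $\Delta_\phi\dot\phi\,dv_\phi$, with $\Delta=\operatorname{div}\operatorname{grad}$. Therefore
$$
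d\Lambda_\phi(\dot\phi)=\int_X(2k\dot\phi-\Delta_\phi\dot\phi)\Big(1+\frac{S^G(\phi)}{4k}+O(k^{-2})\Big)dv_\phi .
$$
Integrating along the segment from $\phi_0$ to $\phi_1$, we obtain $\Lambda(\phi_1)-\Lambda(\phi_0)=2k\,\delta I-\frac12\delta E+O(k^{-1})$. That is,
\begin{equation}\label{eq:dE}
\delta E=4k\,\delta I-\ep_k\sum_j\lambda_j(4k-a_j)+O(k^{-1}).
\end{equation}

Next we bound $\delta I$. For large $k$, consider the K\"ahler potentials
$$
u_\tau=\frac1{2k}\log\Big(\ep_k\sum_je^{2k\tau\lambda_j}|\sigma_j|^2\Big).
$$
The form $\om+dd^cu_{\operatorname{Re}z}$ on $X\times\C$ is the pull-back of a Fubini--Study form by $(x,z)\mapsto[e^{kz\lambda_j}\sigma_j(x)]$. It is thus semipositive, which means that $\ddot u_\tau\geq|d\dot u_\tau|^2_{u_\tau}$. Hence
$$
\frac{d^2}{d\tau^2}I(u_\tau)=\int_X\big(\ddot u_\tau-|d\dot u_\tau|^2_{u_\tau}\big)dv_{u_\tau}\geq0,
$$
and $I(u_1)-I(u_0)\geq\int_X\dot u_0\,dv_{u_0}$. For $\tau=0,1$ we have
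$$
u_\tau=\phi_\tau+\frac1{2k}\log B_k(\phi_\tau)=\phi_\tau+O(k^{-2})\quad\text{in }C^2 .
$$
Also $\dot u_0=\ep_kB_k(\phi_0)^{-1}\sum_j\lambda_j|\sigma_j|^2_{\phi_0}$. It follows that
\begin{equation}\label{eq:dI}
4k\,\delta I\geq\ep_k\sum_j\lambda_j\Big(4k-\int_XS(\phi_0)|\sigma_j|^2_{\phi_0}dv_{\phi_0}\Big)+O(k^{-1}).
\end{equation}

Finally, integrating \eqref{eq:weight} by parts gives $a_j=\int_X\theta_{\phi_0}|\sigma_j|^2_{\phi_0}dv_{\phi_0}+O(k^{-1})$. With \eqref{eq:dE} and \eqref{eq:dI}, this yields
$$
\delta E\geq-\ep_k\sum_j\lambda_j\int_XS^G(\phi_0)|\sigma_j|^2_{\phi_0}dv_{\phi_0}+O(k^{-1}).
$$
Use \eqref{eq:lambda} and let $k\to\infty$. \qed

\section{A slice for invariant deformations}\label{sec:slice}

We now assume hypothesis (1), and take $t_0=0$ in a chart of $\cB$. A $G$-invariant horizontal distribution trivializes $\cX$ near $X_0$. So $X_t=(M,J_t)$, where $J_t$ is smooth in $t$, while the $G$-action and the class $c_1(L_t)$ are independent of $t$.

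By Calabi's theorem \cite{c2}, the Killing potentials of an extremal metric generate a maximal compact connected subgroup of $\Aut(X_0,L_0)$. All such subgroups are conjugate, so there is an extremal metric $\om$ on $X_0$ for which this subgroup is $G_0^m$. Let $\theta=S(J_0)$ be its scalar curvature. Hypothesis (1) says that $\xi_\theta\in\g$.

Let $P$ be the finite dimensional space of $G$-invariant Killing potentials of $(J_0,\om)$. All function spaces below consist of $G$-invariant tensors. We use H\"older spaces $C^r$ with $r=10+\frac12$, which leaves room for every derivative we take. Write $|b|$ for the $L^2$ norm of a form $b$.

\begin{proposition}\label{prop:slice}
There are a finite dimensional complex subspace $H\subset\Omega^{0,1}(T^{1,0})^G$, stable under $\Lie_{\xi_h}$ for $h\in P$, a ball $B\subset H$ about $0$, and a holomorphic map
$$
B\to C^r(\Lambda^{0,1}\otimes T^{1,0}),\qquad b\mapsto\mu_b=b+O(|b|^2),\qquad\cD^*\mu_b=0,
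$$
with the following properties. Let $Z$ be the set of $b\in B$ such that $J(\mu_b)$ is integrable and compatible with $\om$.
\begin{itemize}
\item[(a)] Let $h_s$ be a continuous path in $P$, and let $b(s)\in B$ solve $\dot b=i\,\Lie_{\xi_{h_s}}b$ with $b(0)\in Z$. Then $b(s)\in Z$ and $\frac d{ds}\mu_{b(s)}=i\,\Lie_{\xi_{h_s}}\mu_{b(s)}$.
\item[(b)] For small $t$ there are $b_t\in Z$, with $|b_t|=O(|t|)$, and a $G$-equivariant $C^{r+1}$ diffeomorphism $f_t$, isotopic to the identity, such that $f_t^*J_t=J(\mu_{b_t})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The gauge.} For $\mu$ of class $C^r$, put
$$
\Gamma\mu=(\delb^*A\mu,\ \cD^*\mu)\ \in\ W:=\big(C^{r-1}\cap\operatorname{Im}\delb^*\big)\times\big(C^{r-2}\cap(\ker\cD)^\perp\big).
$$
Let $U$ be the space of fields $u=(\beta+\delb f)^\sharp$, with $\beta\in C^{r+1}\cap\operatorname{Im}\delb^*$ and $f\in C^{r+2}\cap(\ker\cD)^\perp$. Then
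$$
\Gamma\delb u=(\delb^*\delb\beta,\ \cD^*\delb\beta^\sharp+\cD^*\cD f).
$$
This operator is triangular. Its diagonal entries are invertible, by Hodge theory and the ellipticity of $\cD^*\cD$. So $\Gamma\delb:U\to W$ is an isomorphism.

Let $p=1-\delb(\Gamma\delb)^{-1}\Gamma$ be the projection onto $\ker\Gamma$ along $\delb U$. It preserves smoothness, and $\delb p=\delb$. Set
$$
H=\ker\Gamma\cap\ker\delb=p(\ker\delb).
$$
By Hodge theory, $\ker\delb$ is spanned by $\delb U$, the harmonic forms, and the $\delb\gamma^\sharp$ with $\gamma$ a harmonic $(0,1)$-form. So $H$ is finite dimensional and consists of smooth forms.

\emph{The map $\mu_b$.} Let $Q=p\,\delb^*\mathsf G$, where $\mathsf G$ is the Green operator, so that $\delb Q\delb=\delb$. Kuranishi's map
$$
\kappa(\mu)=\mu+\tfrac12Q[\mu,\mu]
$$
sends the Banach space $\ker\Gamma$ holomorphically to itself, and its derivative at $0$ is the identity. Define $\mu_b=\kappa^{-1}(b)$ for small $b\in H$. If $\mu\in\ker\Gamma$ is small and $J(\mu)$ is integrable, then $\kappa(\mu)=\mu-Q\delb\mu$ is $\delb$-closed. Every such $\mu$ is therefore of the form $\mu_b$.

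\emph{Proof of (a).} For $h\in P$, the flow of $\xi_h$ preserves $(J_0,\om)$ and commutes with $G$. It thus commutes with all the maps above, and preserves $H$, $B$ and $Z$. Differentiating, the derivative of $b\mapsto\mu_b$ sends $\Lie_{\xi_h}b$ to $\Lie_{\xi_h}\mu_b$. This derivative is complex linear, which gives the formula in (a).

The set $Z$ is the zero set of the holomorphic map $\Psi(b)=(A\mu_b,\ \delb\mu_b+\frac12[\mu_b,\mu_b])$. For $b\in Z$, the holomorphic function $z\mapsto\Psi(\exp(z\Lie_{\xi_h})b)$ vanishes for real $z$. It therefore vanishes for $z=is$, as long as the curve stays in $B$. This shows that $b(s)\in Z$ when $h_s$ is constant, and hence when it is a step function. The general case follows by approximation, since $Z$ is closed in $B$.

\emph{Proof of (b).} For small $u\in U$, consider the $G$-equivariant diffeomorphism $x\mapsto\exp_x(-u-\bar u)$, and let $J(\mu(t,u))$ be the pull-back of $J_t$ by it. The form $\mu(t,u)$ is a smooth function of $t$ and the $1$-jet of $u$, so it defines a smooth map into $C^r$. Its $u$-derivative at $(0,0)$ is $\delb$. By the implicit function theorem, $\Gamma\mu(t,u_t)=0$ for some $u_t=O(|t|)$. Let $f_t$ be the corresponding diffeomorphism. Since $f_t^*J_t$ is integrable, $\mu:=\mu(t,u_t)$ equals $\mu_{b_t}$ for some $b_t=O(|t|)$.

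It remains to show that $\eta=A\mu$ vanishes. The form $(f_t)_*\om$ represents $2\pi c_1(L_t)$. So its $(0,2)$-part on $X_t$, whose size is comparable to that of $\eta$, equals $\delb_t\alpha$ for some $(0,1)$-form $\alpha$. Choose hermitian metrics on $X_t$ smoothly in $t$, and take $\alpha\perp\ker\delb_t$. The eigenvalues of the $\delb_t$-Laplacian on $(0,1)$-forms are continuous in $t$ \cite[Chapter 7]{ko}. Its kernel has constant dimension, namely half the first Betti number, because $X_t$ is projective. Its positive eigenvalues are therefore bounded away from $0$, and G\aa rding's inequality gives
$$
\|\alpha\|_{W^{1,2}}\leq C\|\eta\|_{L^2}
$$
with $C$ independent of $t$. Put $a=f_t^*\alpha$. For $v,w\in T^{0,1}$ we have $\eta(v,w)=da(v+\mu v,w+\mu w)$. Since $\delb^*\eta=0$, it follows that
$$
\|\eta\|_{L^2}\leq\|\eta-\delb a^{0,1}\|_{L^2}\leq C\|\mu\|_\infty\|da\|_{L^2}\leq C'|t|\,\|\eta\|_{L^2}.
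$$
Hence $\eta=0$ for small $t$.
\end{proof}

\section{Lower bounds on nearby fibres}\label{sec:proof}

In this section we shrink $B$ finitely many times. These choices, and the constants in $O(\cdot)$, are independent of $t$. All norms on $P$ are equivalent, and $\|h\|$ denotes the norm of $L^2(dv)$.

\subsection{Reduction of the scalar curvature}
Let $d^c_b$ be the operator $d^c$ of $J(\mu_b)$. For small $(b,\phi)\in B\times C^{r+1}$, let $g_{b,\phi}$ be the symmetric part of $(\om+dd^c_b\phi)(\cdot,J(\mu_b)\cdot)$, and put
$$
\cS(b,\phi)=\operatorname{Scal}(g_{b,\phi})-\theta-d^c_b\phi(\xi_\theta)\ \in\ C^{r-3}.
$$
Suppose that $b\in Z$. As $\mu_b$ is $G$-invariant, Lemma~\ref{lem:rho}(b) shows that $S(J(\mu_b))-\theta$ is orthogonal to all hamiltonians of elements of $\g$. Since $\xi_\theta\in\g$, this function is the reduced scalar curvature of $(J(\mu_b),\om)$. By \eqref{eq:theta}, $\cS(b,\phi)$ is then the reduced scalar curvature of $(J(\mu_b),\om+dd^c_b\phi)$.

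The map $\cS$ is smooth and $\cS(0,0)=0$. By Section~\ref{sec:modified}, its $\phi$-derivative there is an isomorphism $C^{r+1}\cap P^\perp\to C^{r-3}\cap P^\perp$. The implicit function theorem gives a smooth map $b\mapsto\phi_b\in C^{r+1}\cap P^\perp$ such that
$$
h_b:=\cS(b,\phi_b)\in P,\qquad\|\phi_b\|_{C^{r+1}}\leq C\|\cS(b,0)\|_{C^{r-3}} .
$$
For $b\in Z$, Lemma~\ref{lem:rho}(a) gives $\cS(b,0)=O(|b|^2)$, and so
\begin{equation}\label{eq:phib}
\|\phi_b\|_{C^{r+1}}=O(|b|^2).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:path}}
Fix a small $t$. Let $b=b(s)$, $s\geq0$, be the maximal solution in $B$ of
\begin{equation}\label{eq:ode}
\dot b=i\,\Lie_{\xi_{h_b}}b,\qquad b(0)=b_t .
\end{equation}
Write $h_s=h_{b(s)}$ and $J^s=J(\mu_{b(s)})$. Use $f_t$ to identify $X_t$ with $(M,J^0)$. We measure potentials on $X_t$ from $\om$, and normalize $E^G(0)=0$. This is legitimate because $\om$ differs from a smooth invariant K\"ahler form on $X_t$ by $dd^c$ of an invariant $C^4$ function.

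\emph{The path.} By Proposition~\ref{prop:slice}(a), $b(s)\in Z$ and $\dot J^s=J^s\Lie_{\xi_{h_s}}J^s$. Let $F_s$ be the flow of the time-dependent field $\nabla^sh_s=-J^s\xi_{h_s}$. It commutes with $G$. By \eqref{eq:lie},
$$
F_s^*J^s=J^0,\qquad F_s^*\om=\om+dd^cu_s,\qquad\text{where }\ u_s=\int_0^sh_\tau\circ F_\tau\,d\tau .
$$
Define
$$
\psi_s=u_s+\phi_{b(s)}\circ F_s .
$$
Then $\om+dd^c\psi_s=F_s^*(\om+dd^c_b\phi_b)$, and so $S^G(\psi_s)=h_s\circ F_s$.

\emph{The value of the energy.} By Lemma~\ref{lem:rho}(b) and Proposition~\ref{prop:slice}(a),
$$
\frac d{ds}E^G(u_s)=-\int_Mh_s\,\big(S(J^s)-\theta\big)\,dv=\frac d{ds}\rho(\mu_{b(s)}).
$$
Thus $E^G(u_s)=\rho(\mu_{b(s)})-\rho(\mu_{b_t})$. On the segment from $u_s$ to $\psi_s$, the reduced scalar curvature is $\cS(b,\tau\phi_b)\circ F_s=O(|b|)$, for $0\leq\tau\leq1$. So \eqref{eq:phib} gives $E^G(\psi_s)-E^G(u_s)=O(|b|^3)$. Moreover $\rho(\mu_b)=|b|^2+O(|b|^3)$. If $B$ is small enough, we conclude that
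\begin{equation}\label{eq:key}
\tfrac12|b(s)|^2\ \leq\ E^G(\psi_s)+\rho(\mu_{b_t})\ \leq\ 2|b(s)|^2 .
\end{equation}

\emph{The energy decreases.} Equation \eqref{eq:ode} gives $|\dot b|=O(|b|\,\|h_s\|)$. Together with \eqref{eq:phib}, this shows that, uniformly on $M$,
$$
\dot\psi_s\circ F_s^{-1}=h_s+\frac d{ds}\phi_{b(s)}+d\phi_{b(s)}(\nabla^sh_s)=h_s+O(|b|\,\|h_s\|).
$$
The volume form of $\om+dd^c_b\phi_b$ is $(1+O(|b|))\,dv$. Hence, if $B$ is small enough,
\begin{equation}\label{eq:decr}
\frac d{ds}E^G(\psi_s)=-\big(1+O(|b|)\big)\|h_s\|^2\leq-\tfrac12\|h_s\|^2 .
\end{equation}

\emph{Conclusion.} By \eqref{eq:key} and \eqref{eq:decr}, $|b(s)|\leq2|b_t|$. Take $t$ so small that $2|b_t|$ is less than the radius of $B$. Then the solution exists for all $s\geq0$, and the same two inequalities give
$$
E^G(\psi_s)\geq-\rho(\mu_{b_t}),\qquad\int_0^\infty\|h_s\|^2ds\leq4|b_t|^2 .
$$
Finally $\|S^G(\psi_s)\|_\infty\leq C\|h_s\|$, and by the Cauchy--Schwarz inequality
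$$
\|\psi_s\|_\infty\leq C+C\int_0^s\|h_\tau\|\,d\tau\leq C'(1+\sqrt s).
$$
This proves Proposition~\ref{prop:path}. \qed

\subsection{Proof of Theorem~\ref{theo:main}}
Since $\|S^G(\psi_s)\|^2_\infty$ is integrable, there is a sequence $s_j\to\infty$ with $\sqrt{s_j}\,\|S^G(\psi_{s_j})\|_\infty\to0$. Let $\phi$ be any $G$-invariant K\"ahler potential on $X_t$. By Propositions~\ref{prop:path} and~\ref{prop:ineq},
$$
E^G(\phi)\geq\inf_sE^G(\psi_s)-C\big(\|\phi\|_\infty+1+\sqrt{s_j}\big)\|S^G(\psi_{s_j})\|_\infty .
$$
Letting $j\to\infty$ gives the lower bound. With the normalization above, it reads
$$
E^G(\phi)\geq-\rho(\mu_{b_t}).
$$

Now assume (2). For a $G^m_t$-invariant metric, the projection of the scalar curvature defined by $G^m_t$ is then a hamiltonian of an element of $\g$. It thus equals the projection defined by $G$. So $E^{G^m_t}$ is, up to a constant, the restriction of $E^G$ to the $G^m_t$-invariant metrics, and it is bounded from below. \qed

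\section{Application}\label{sec:ap}

The bound on $E^G$ was obtained without hypothesis (2), and in fact implies it.

\begin{corollary}
In the setting of Theorem~\ref{theo:main}, assume only (1), and let $t$ be close to $t_0$. Then every maximal compact connected subgroup $G^m_t\supset G$ of $\Aut(X_t,L_t)$ satisfies (2). In particular $E^{G^m_t}$ is bounded from below.
\end{corollary}

\begin{proof}
Take as base point a $G^m_t$-invariant K\"ahler form $\om'\in2\pi c_1(L_t)$, with volume form $dv'$. Put $h=S^G(0)-S^{G^m_t}(0)$. This function is $G$-invariant, and it is a hamiltonian of an element of the Lie algebra of $G^m_t$. It is therefore orthogonal to $S^{G^m_t}(0)$.

The flow $\gamma_s$ of $\nabla h$ is holomorphic and commutes with $G$. By \eqref{eq:lie}, $\gamma_s^*\om'=\om'+dd^cu_s$ with $\dot u_s=h\circ\gamma_s$. Thus, for all $s$,
$$
\frac d{ds}E^G(u_s)=-\int_{X_t}h\,S^G(0)\,dv'=-\int_{X_t}h^2\,dv' .
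$$
Since $E^G$ is bounded from below, $h=0$. Hence $J_tV_t^{G^m_t}=J_tV_t^G\in\g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} R. Berman and B. Berndtsson, {\it Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. {\bf 30} (2017), 1165--1196.

\bibitem{bwn} R. Berman and D. Witt Nystr\"om, {\it Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

\bibitem{c2} E. Calabi, {\it Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

\bibitem{cat} D. Catlin, {\it The Bergman kernel and a theorem of Tian}, in Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{ch} X.X. Chen, {\it Space of K\"ahler metrics III. On the lower bound of the Calabi energy and geodesic distance}, Invent. Math. {\bf 175} (2009), 453--503.

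\bibitem{ch2} X.X. Chen, {\it Space of K\"ahler metrics (IV). On the lower bound of the K-energy}, arXiv:0809.4081.

\bibitem{cs} X.X. Chen and S. Sun, {\it Space of K\"ahler metrics (V). K\"ahler quantization}, in Metric and Differential Geometry, Progr. Math. 297, Birkh\"auser, 2012, 19--41.

\bibitem{cs2} X.X. Chen and S. Sun, {\it Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. {\bf 180} (2014), 407--454.

\bibitem{ct} A. Clarke and C. Tipler, {\it Lower bounds on the modified K-energy and complex deformations}, arXiv:1302.0556.

\bibitem{Don97} S.K. Donaldson, {\it Remarks on gauge theory, complex geometry and 4-manifold topology}, in Fields Medallists' Lectures, World Scientific, 1997, 384--403.

\bibitem{Don05} S.K. Donaldson, {\it Scalar curvature and projective embeddings II}, Q. J. Math. {\bf 56} (2005), 345--356.

\bibitem{fuj} A. Fujiki, {\it Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions {\bf 5} (1992), 173--191.

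\bibitem{fs} A. Fujiki and G. Schumacher, {\it The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. {\bf 26} (1990), 101--183.

\bibitem{fm} A. Futaki and T. Mabuchi, {\it Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. {\bf 301} (1995), 199--210.

\bibitem{gbook} P. Gauduchon, {\it Calabi's extremal K\"ahler metrics: an elementary introduction}, book manuscript.

\bibitem{gu} D. Guan, {\it On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. {\bf 6} (1999), 547--555.

\bibitem{kn} G. Kempf and L. Ness, {\it The length of vectors in representation spaces}, in Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{ko} K. Kodaira, {\it Complex Manifolds and Deformation of Complex Structures}, Springer, 1986.

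\bibitem{ku} M. Kuranishi, {\it New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{la1} A. Lahdili, {\it K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. London Math. Soc. {\bf 119} (2019), 1065--1114.

\bibitem{la2} A. Lahdili, {\it Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, arXiv:2007.01345.

\bibitem{lam} S.T. Lam, {\it Semistability and asymptotics of geometric flows}, arXiv:2606.09235.

\bibitem{ls} C. LeBrun and S.R. Simanca, {\it Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. {\bf 4} (1994), 298--336.

\bibitem{li} C. Li, {\it Constant scalar curvature K\"ahler metric obtains the minimum of K-energy}, Int. Math. Res. Not. (2011), no.~9, 2161--2175.

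\bibitem{lu} Z. Lu, {\it On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. {\bf 122} (2000), 235--273.

\bibitem{mm} X. Ma and G. Marinescu, {\it Holomorphic Morse Inequalities and Bergman Kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{or} A. Ortu, {\it Moment maps and stability of holomorphic submersions}, arXiv:2407.03246.

\bibitem{st} Y. Sano and C. Tipler, {\it Extremal metrics and lower bound of the modified K-energy}, arXiv:1211.5585.

\bibitem{si} S.R. Simanca, {\it A K-energy characterization of extremal K\"ahler metrics}, Proc. Amer. Math. Soc. {\bf 128} (2000), 1531--1535.

\bibitem{sz} G. Sz\'ekelyhidi, {\it The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. {\bf 132} (2010), 1077--1090.

\bibitem{tz} G. Tian and K. Zhang, {\it On the geometry of K-semistable manifolds}, arXiv:2612.01921.

\bibitem{to} V. Tosatti, {\it The K-energy on small deformations of constant scalar curvature K\"ahler manifolds}, in Advances in Geometric Analysis, Adv. Lect. Math. 21, International Press, 2012, 139--150.

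\bibitem{zel} S. Zelditch, {\it Szeg\H{o} kernels and a theorem of Tian}, Int. Math. Res. Not. (1998), 317--331.

\end{thebibliography}
\end{document}
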